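\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, left=2.7cm, right=2.7cm, top=3cm, bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EP}{\mathtt{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Strictly ergodic subshifts in the hierarchy of\\ completely positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

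\begin{document}
\maketitle

\begin{abstract}
Barbieri and Garc\'ia-Ramos sorted the systems with topological completely positive entropy into classes indexed by the countable ordinals. We show that, for every countably infinite amenable group, each class contains a subshift, as conjectured by Salo. The classes containing a transitive system are exactly the successor classes, and all of them, with the possible exception of class $2$, contain strictly ergodic subshifts of any prescribed positive entropy. As a corollary, completely positive entropy is not a Borel property of minimal Cantor systems.
\end{abstract}

\section{Introduction}

For a measure preserving transformation, all non-trivial factors have positive entropy if and only if all non-trivial partitions do. Blanchard~\cite{Bla92} found that the topological counterparts of these conditions, topological completely positive entropy (CPE) and uniformly positive entropy (UPE), are different, and he introduced entropy pairs to analyse them~\cite{Bla93}. A system $X$ has UPE when all pairs of distinct points are entropy pairs. It has topological CPE when the entropy pairs generate $X^2$ as a closed equivalence relation. For actions of amenable groups these facts are due to Kerr and Li~\cite{KL07}.

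Barbieri and Garc\'ia-Ramos~\cite{BGR} measured the gap between the two notions. Starting from the entropy pairs, one takes transitive and topological closures alternately, and the system is in the \emph{CPE class $\alpha$} if $X^2$ is first reached at step $\alpha$. They proved that no class indexed by a countable ordinal is empty, by gluing together copies of a full shift. Salo~\cite{Sal} then found a $\ZZ$-subshift in every class, and conjectured that the same can be done over all countable amenable groups. Westrick~\cite{Wes} realized every computable class with a $\ZZ^2$-subshift of finite type. Darji and Garc\'ia-Ramos~\cite{DGR} constructed mixing maps of the Cantor set in arbitrarily high classes.

Much less is known for minimal systems. Class $1$ contains the strictly ergodic models of Glasner and Weiss~\cite{GW}, and Song and Ye~\cite{SY} gave a minimal system which is in class $2$ or $3$. We are not aware of a minimal example above class $3$ in the literature, for any group. Our main result is the following.

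\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite amenable group and $\alpha\geq 1$ a countable ordinal.
\begin{enumerate}
\item The CPE class $\alpha$ contains a $G$-subshift.
\item It contains a transitive system if and only if $\alpha$ is a successor. In that case it contains a transitive $G$-subshift.
\item If $\alpha\neq 2$ is a successor, then for every $h\in(0,\infty)$ it contains a strictly ergodic $G$-subshift of entropy $h$.
\end{enumerate}
\end{theorem}

The first part is Salo's conjecture. The other two decide, for every class except one, whether it contains a minimal system. We have not been able to decide this for class $2$; see Question~\ref{q:two}.

The \emph{entropy rank} of~\cite{DGR} is a coarser invariant, which counts a transitive closure followed by a topological closure as one step. For it there is no exception. The second statement below was proved in~\cite{DGR} for mixing maps in place of minimal ones.

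\begin{corollary}\label{cor:borel}
Every countable ordinal is the entropy rank of a strictly ergodic $\ZZ$-subshift with topological CPE. The minimal maps with topological CPE form a non-Borel subset of the space of continuous self-maps of the Cantor set.
\end{corollary}

Following Salo~\cite{Sal}, we start from the successor relation on an ordinal, implement it on a system of zero entropy, and turn it into entropy pairs by adding noise. The difficulty is to do this inside a minimal system. In Section~\ref{sec:free} we construct a strictly ergodic system of zero entropy in which any pattern can be turned into any other by changing one site at a time, and only at sites where every symbol is allowed. It is a limit of strongly irreducible shifts, a method that we take from Frisch and Tamuz~\cite{FT} and Frisch, Seward and Zucker~\cite{FSZ}. In Section~\ref{sec:coding} we use a strictly ergodic model of a Bernoulli shift both as the source of noise and as a set of markers for coding into a finite alphabet. Section~\ref{sec:succ} combines these tools, and Section~\ref{sec:rest} deals with the remaining classes.

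\section{Background}

Throughout, $G$ is a countably infinite amenable group with identity $e$. Its elements are also called \textbf{sites}. A \textbf{$G$-TDS} is a compact metrizable space with a left action of $G$ by homeomorphisms. It is \textbf{strictly ergodic} if it is minimal and uniquely ergodic. The shift on $A^G$ is given by $(gx)_h=x_{hg}$. The word \textbf{subshift} is reserved for finite alphabets.

We fix a right-invariant metric $d$ on $G$ with finite balls. We write $B_r$ for the closed ball of radius $r$ about $e$, and $S^r=B_rS$ for the $r$-neighborhood of a set $S\subset G$. A set is \textbf{$n$-separated} if its distinct elements are at distance greater than $n$. A finite set $F$ is \textbf{sufficiently invariant} if $|F^r|\leq(1+\eta)|F|$ for a suitably large $r$ and small $\eta>0$. Such sets are large, because $G$ is infinite. We will use the following tiling theorem.

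\begin{theorem}[\cite{DHZ}]\label{thm:tiling}
For all $r$ and $\eta>0$, the group $G$ can be partitioned into right translates of finitely many finite sets $P$ that satisfy $|P^r|\leq(1+\eta)|P|$.
\end{theorem}

\subsection{Entropy pairs and the CPE class}

Ordinal arithmetic is used in the usual sense. The even ordinals are those of the form $2\xi$, and they include the limit ordinals. Let $R$ be a closed, reflexive and symmetric relation on a compact metrizable space. Put $R_1=R$. Let $R_{\beta+1}$ be the transitive closure of $R_\beta$ if $\beta$ is odd, and its topological closure if $\beta$ is even. At limit ordinals take unions. Thus $R_\beta$ is closed for odd $\beta$ and is an equivalence relation for even $\beta$. Transfinite induction gives the following, as in \cite[Lemma 3.1]{BGR}.

\begin{lemma}\label{lem:hom}
Let $i\in\{1,2\}$. A continuous map that sends $R$ into $R'_i$ sends $R_\beta$ into $R'_\beta$ for every $\beta\geq i$.
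\end{lemma}

Two distinct points of a $G$-TDS $X$ form an \textbf{entropy pair} if the complements of any two disjoint closed neighborhoods of them form a cover of positive entropy. Let $\EP_1(X)$ be the union of the set of entropy pairs and the diagonal. It is a closed invariant relation, and the process above produces invariant relations $\EP_\beta(X)$.

\begin{definition}[\cite{BGR}]
A $G$-TDS $X$ is in the \textbf{CPE class $\alpha$} if $\alpha$ is the least ordinal with $\EP_\alpha(X)=X^2$.
\end{definition}

Class $1$ consists of the systems with UPE.

\begin{theorem}[\cite{KL07}, {\cite[Chapter 12]{KL16}}]\label{thm:KL}
Let $X$ and $X'$ be $G$-TDS.
\begin{enumerate}[(i)]
\item $X$ has zero entropy if and only if it has no entropy pair.
\item A factor map $X\to X'$ sends $\EP_1(X)$ onto $\EP_1(X')$.
\item If $X$ and $X'$ have fully supported invariant measures, then $\EP_1(X\times X')=\EP_1(X)\times\EP_1(X')$, up to the order of the coordinates.
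\item Each point of an entropy pair lies in the support of an invariant measure.
\end{enumerate}
\end{theorem}

\subsection{A strictly ergodic Bernoulli subshift}

By a theorem of Rosenthal~\cite{Ros}, every free ergodic measure preserving action of $G$ with finite entropy is isomorphic to a strictly ergodic subshift. Fix $h\in(0,\infty)$. \emph{For the rest of the paper, $Z$ is a strictly ergodic subshift whose invariant measure is isomorphic to a Bernoulli shift of entropy $h$.} Then $Z$ has no isolated points, its orbits are null sets, and almost every point has trivial stabilizer.

Bernoulli measures have completely positive entropy~\cite{Ker}, and this has two consequences. First, $Z$ has UPE \cite[Theorems 2.21 and 2.27]{KL09}. Second, its measure is disjoint from every measure of zero entropy~\cite{GTW}. Hence $Y\times Z$ is strictly ergodic whenever $Y$ is strictly ergodic with zero entropy: its only invariant measure is the product, which has full support.

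\subsection{Ordinals as graphs}\label{sec:ord}

For a countable ordinal $\ell$, give $[0,\ell]$ the order topology. Call $s$ and $t$ \textbf{adjacent} if they are equal or one is the successor of the other. Adjacency is a closed relation. The next computation is essentially the one in~\cite{Sal}.

\begin{lemma}\label{lem:ord}
Let $R$ be adjacency on $[0,\ell]$ and let $s\leq t$. Then $(s,t)\in R_{2\zeta+1}$ if and only if $t\leq s+\omega^\zeta$. For $\zeta\geq1$, $(s,t)\in R_{2\zeta}$ if and only if $t<s+\omega^\zeta$.
\end{lemma}

\begin{proof}
We use induction, starting from the definition of $R_1$. Finitely many steps of size at most $\omega^\zeta$ cover exactly the gaps smaller than $\omega^{\zeta+1}$, which settles the transitive closures. If $s_i\to s$ then eventually $s_i\leq s$, and for $\zeta\geq 1$ the ordinal $s+\omega^\zeta$ is a limit of smaller ones. This settles the topological closures. Limit steps follow from the continuity of $\zeta\mapsto s+\omega^\zeta$.
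\end{proof}

A \textbf{height function} on a $G$-TDS $X$ is a continuous map from $X$ to some $[0,\ell]$ that sends $\EP_1(X)$ to adjacent pairs.

\begin{lemma}\label{lem:height}
If $(x,x')\in\EP_{2\xi}(X)$, then there is $\eta<\omega^\xi$ such that every height function $\varphi$ satisfies
\[\max(\varphi(x),\varphi(x'))\leq\min(\varphi(x),\varphi(x'))+\eta .\]
\end{lemma}

\begin{proof}
For some $\zeta<\xi$ and $n\in\NN$, the two points are joined by $n$ pairs from $\EP_{2\zeta+1}(X)$. By Lemmas~\ref{lem:hom} and~\ref{lem:ord} we can take $\eta=\omega^\zeta n$.
\end{proof}

Given a countable $\xi\geq1$, we fix an increasing sequence of successor ordinals $\ell_m<\omega^\xi$ with supremum $\omega^\xi$, and we set
\begin{equation}\label{eq:Km}
K_m=[0,\ell_m+\ell_m].
\end{equation}
By Lemma~\ref{lem:ord}, adjacency on $K_m$ reaches $K_m^2$ by step $2\xi$.

\section{An obstruction at limit ordinals}

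\begin{proposition}\label{prop:limit}
If $\lambda$ is a countable limit ordinal, then the CPE class $\lambda$ contains no transitive system.
\end{proposition}

\begin{proof}
Let $X$ be transitive with $\EP_\lambda(X)=X^2$. Then $X^2$ is a countable union of closed relations $\EP_\beta(X)$ with $\beta<\lambda$ odd. By Baire's theorem one of them contains a product of non-empty open sets. For this $\beta$, some equivalence class of $\EP_{\beta+1}(X)$ has non-empty interior $C$.

Some invariant measure gives $C$ positive mass. Otherwise, by Theorem~\ref{thm:KL}(iv) and induction, no $\EP_\gamma(X)$ would relate a point of the open set $C$ to any other point. Then $X$ would be a single point, and $C=X$ would have mass one.

Any two translates of $C$ are equal or disjoint, so there are finitely many, say $C_1,\dots,C_k$. By transitivity their closures cover $X$, and $\overline{C_i}\times\overline{C_i}\subset\EP_{\beta+2}(X)$. Hence each equivalence class of $\EP_{\beta+3}(X)$ is a union of some of the sets $\overline{C_i}$. So $\EP_{\beta+3}(X)$ is a closed equivalence relation, and it equals $\EP_\lambda(X)=X^2$. As $\beta+3<\lambda$, the system is not in class $\lambda$.
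\end{proof}

\section{Systems of zero entropy with free sites}\label{sec:free}

Let $\Sigma=\{0,1\}^{\NN}$, where $\NN=\{1,2,\dots\}$. We call the coordinates of an element of $\Sigma$ its \textbf{digits}. Let $\Sigma_m$ be the finite set of elements whose digits after the $m$-th vanish. If $Y$ is a set of configurations, a site $g$ is \textbf{free} in $y\in Y$ if every configuration that agrees with $y$ off $g$ belongs to $Y$.

\begin{theorem}\label{thm:free}
Let $V\subset\Sigma^G$ be a strictly ergodic $G$-TDS of zero entropy, and let $n_1,n_2,\dots\in\NN$. There is a $G$-TDS $Y\subset\Sigma^G$ with the following properties.
\begin{enumerate}[(a)]
\item $Y$ has zero entropy and $V\times Y$ is strictly ergodic.
\item For all $y\in Y$ and $m\geq 1$, the set $\{g:y_g\notin\Sigma_{m-1}\}$ is $n_m$-separated.
\item For all non-empty open sets $U,U'\subset Y$ there are $k\geq1$, points $y^0,\dots,y^k\in Y$ and sites $g_1,\dots,g_k$ such that $y^0\in U$, $y^k\in U'$, the points $y^{j-1}$ and $y^j$ agree off $g_j$, and $g_j$ is free in $y^j$. Each symbol of each $y^j$ has finitely many non-zero digits.
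\end{enumerate}
\end{theorem}

\subsection{Stages}

We approximate $Y$ by subshifts of finite type $W\subset(\Sigma_m\times\cH)^G$, where $\cH$ is a finite set of auxiliary symbols with a distinguished subset. The $\Sigma_m$-coordinates of $x\in W$ are its \textbf{values}, and they form a configuration $\val(x)$. A site is \textbf{open} in $x$ if its auxiliary symbol is distinguished.

A \textbf{move} passes between two points of $W$ that differ at finitely many sites, and is of one of two kinds. A move of the first kind changes no value. A move of the second kind resets the value at one open site and changes nothing else.

\begin{definition}
A non-empty $W$ as above is a \textbf{stage} with $m$ digits and \textbf{radius} $r$ if it is defined by forbidden patterns on $B_r$ and the following hold for all $x,x'\in W$ and all finite $S\subset G$.
\begin{enumerate}[(S1)]
\item Changing the value at an open site of $x$ to any element of $\Sigma_m$ gives a point of $W$.
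\item Some point of $W$ agrees with $x'$ on $S$ and with $x$ off $S^r$.
\item If $x$ and $x'$ agree off $S$, then they are joined by finitely many moves that only affect $S^r$.
\end{enumerate}
A stage $W'$ \textbf{extends} $W$ if it has at least $m$ digits and comes with a continuous equivariant map $W'\to W$ that preserves the first $m$ digits of the values and keeps open sites open.
\end{definition}

A \textbf{chain} in $W$ consists of points $x^0,\dots,x^k$, with $k\geq1$, and sites $g_1,\dots,g_k$. We require that the points agree off a finite set, that $g_j$ is open in $x^j$, and that $\val(x^{j-1})$ and $\val(x^j)$ agree off $g_j$. The chain \textbf{lifts to $W'$ over} a set $F\subset G$ if $W'$ has a chain with the same sites $g_j$ whose points have the same values on $F$.

We use two ways of extending a stage. The first one adds a digit.

\begin{lemma}\label{lem:digit}
Let $W$ be a stage with $m$ digits and let $n\in\NN$. There is an extension $W'$ with $m+1$ digits in which the open sites of each point are $n$-separated and the new digit vanishes at all other sites. Every chain lifts to $W'$ over $G$.
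\end{lemma}

\begin{proof}
Let $W'$ consist of the triples $(x,\Lambda,c)$, where $x\in W$, $\Lambda$ is an $n$-separated set of sites that are open in $x$, and $c\in\{0,1\}^G$ vanishes off $\Lambda$. We regard $c$ as the new digit and record $\Lambda$ in the auxiliary symbols. The open sites are those of $\Lambda$. If $W$ has radius $r$, we show that $W'$ has radius $r+n$. Property (S1) is clear.

For (S2), glue $x'$ into $x$ as in $W$. Use $(\Lambda',c')$ on $S$ and $(\Lambda,c)$ off $S^{r+n}$, and leave no open sites in between.

For (S3), in both points reset the new digit to $0$ at each open site in $S^{r+n}$, and then delete these sites from $\Lambda$. The two resulting points differ only in the $W$-coordinate. Now follow the moves given by (S3) in $W$. For a move of the second kind at $g\in S^r$, add $g$ to $\Lambda$, make the move, and delete $g$ again.

A chain lifts to the points $(x^0,\emptyset,0)$ and $(x^j,\{g_j\},0)$ for $j\geq1$.
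\end{proof}

\subsection{Stamps}

The second way of extending a stage forces a fixed pattern to cover a definite proportion of the sites. Let $W$ be a stage of radius $r$. Fix $\varepsilon\in(0,\frac12)$, an integer $q\geq0$ and a point $w\in W$, and put
\[\delta=\varepsilon/8,\qquad s=2q+4r.\]
Fix also a finite set $T$ with $|T^s|\leq2|T|$.

A \textbf{stamp} is a pair $(c,O)$, where $c\in G$ is its \textbf{center} and $O\subset Tc$ satisfies $|O|\geq(1-\varepsilon)|T|$. A point $x\in W$ \textbf{carries} the stamp if $x_{gc}=w_g$ whenever $gc\in O^q$. A \textbf{packing} is a set of stamps whose sets $O$ are at mutual distance greater than $s$. As $\varepsilon<\frac12$, the stamps of a packing have distinct centers.

Given a finite set $D$, call the sets $Dg$ \textbf{windows} and put $\rho=\delta|D|/|T|$. Let $W'$ be the set of pairs $(x,\cP)$ such that $x\in W$, $\cP$ is a packing carried by $x$, and every window contains at least $\rho$ centers. The auxiliary symbol at a site also records the stamp centered there, if any, and whether the site lies in one of the sets $O^q$. A site is open if it is open in $x$ and lies in none of these sets. Note that a move in $W$ which avoids all the sets $O^q$ is a move in $W'$.

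\begin{lemma}\label{lem:stamp}
Fix finitely many chains in $W$ and a finite set $F$. If $D$ is sufficiently invariant, then $W'$ is a stage that extends $W$, and the chains lift to $W'$ over $F$.
\end{lemma}

\begin{proof}
It is clear that $W'$ is of finite type and satisfies (S1). We take $D$ so invariant that $\rho\geq|T^{-1}T^s|$ and that $D^\circ=\{c\in D:(T^s)^{-1}Tc\subset D\}$ contains at least half of $D$. Choose $L\geq s$ such that $B_L$ contains $T^s$, $T^{-1}T^s$, $DD^{-1}$ and $T^sDD^{-1}$.

\medskip
\textbf{Step 1.} Filling a window.

We use the greedy packing argument of Ornstein and Weiss~\cite{OW}. Suppose that $x\in W$ carries a packing with set of centers $C$, and that $|C\cap Dg|<2\rho$. Then
\[\sum_{c\in D^\circ g}|Tc\cap T^sC|\leq\sum_{c'\in C\cap Dg}\ \sum_{c\in G}|Tc\cap T^sc'|\leq 2\rho\,|T|\,|T^s|\leq4\delta|D||T|.\]
So $|Tc\cap T^sC|\leq\varepsilon|T|$ for some $c\in Dg$. With $O=Tc\setminus T^sC$, the stamp $(c,O)$ can be added to the packing. By (S2) and (S3), moves inside $O^{q+2r}$ turn $x$ into a point that carries it. These moves avoid $O_1^{q+r}$ for every other stamp $(c_1,O_1)$.

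Repeating this, we raise the number of centers in $Dg$ to at least $2\rho$. We call this \emph{filling} the window. It only affects sites within distance $L$ of every point of the window. If we start in $W'$, it consists of moves in $W'$.

\medskip
\textbf{Step 2.} $W'$ is non-empty and the chains lift.

Start from the empty packing and fill all windows in turn. Each site is modified finitely many times, so we obtain $(x,\cP)\in W'$ with at least $2\rho$ centers in every window.

Let $x^0,\dots,x^k$ be one of the chains. Let $F_1$ be a finite set containing $F$, the sites $g_j$, and the $2r$-neighborhood of the set where the points $x^j$ differ. By (S2) there is $\tilde x\in W$ equal to $x^0$ on $F_1$ and to $x$ off $F_1^r$. Discard from $\cP$ the stamps for which $O^q$ meets $F_1^r$. There are at most $|(T^q)^{-1}F_1^r|$ of them, which is at most $\rho$ if $D$ is large. Let $\tilde x^j$ be equal to $x^j$ on $F_1$ and to $\tilde x$ elsewhere. On each ball of radius $r$ it agrees with $x^j$ or with $\tilde x$, so it lies in $W$. The points $\tilde x^j$, with the remaining stamps, form the required chain.

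\medskip
\textbf{Step 3.} Property (S2).

Let $(x,\cP),(x',\cP')\in W'$. Take a point of $W$ equal to $x'$ on $S^{3L}$ and to $x$ off $S^{4L}$. It carries the packing formed by the stamps of $\cP'$ centered in $S^{2L}$ and the stamps of $\cP$ centered outside $S^{6L}$. Every window with fewer than $\rho$ centers meets the finite set $S^{6L}\setminus S^{2L}$. Filling these windows gives a point of $W'$ equal to $(x',\cP')$ on $S$ and to $(x,\cP)$ off $S^{7L}$.

\medskip
\textbf{Step 4.} Property (S3).

Let $(x,\cP)$ and $(x',\cP')$ agree off $S$. We move the first point towards the second. Call a stamp $(c,O)\in\cP'$ \emph{secured} if it belongs to the current packing and the current $W$-coordinate equals $x'$ on $O^{q+r}$. At the start, all stamps of $\cP'$ centered outside $S^L$ are secured.

To secure another stamp $(c,O)\in\cP'$, first fill all windows that meet $B_Lc$. Next remove the stamps whose sets are within distance $s$ of $O$. Their centers lie in $T^{-1}T^sc$, so there are at most $\rho$ of them and we stay in $W'$. None of them was secured, because $\cP'$ is a packing. By (S2) and (S3), moves inside $O^{q+3r}$ now make the $W$-coordinate equal to $x'$ on $O^{q+r}$. By the choice of $s$, they avoid $O_1^{q+r}$ for every remaining stamp $(c_1,O_1)$. Finally add $(c,O)$. Throughout, secured stamps remain secured.

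Once all stamps of $\cP'$ are secured, remove the finitely many others. The current $W$-coordinate now differs from $x'$ on a finite set $S_1$ that avoids $O^{q+r}$ for every $(c,O)\in\cP'$. So the moves given by (S3) inside $S_1^r$ are moves in $W'$, and they lead to $(x',\cP')$. All changes took place in $S^{4L}$.
\end{proof}

We now choose the stamps so as to control measures and entropy. Let $V$ be as in Theorem~\ref{thm:free}, with invariant measure $\nu$. Let $f$ be the indicator of a cylinder set in $V\times\Sigma^G$ that only involves digits of the second coordinate that are present in $W$. We regard $f$ as a function on $V\times W$, and let $I(f,W)$ be the interval of its integrals against invariant measures. Let $h_j(W)$ be the entropy of the subshift formed by the first $j$ digits of $\val(W)$. Both $I(f,W)$ and $h_j(W)$ can only decrease under extensions. Write $H(t)=-t\log t-(1-t)\log(1-t)$.

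\begin{lemma}\label{lem:stats}
Let $W$ be a stage and $\varepsilon\in(0,\frac12)$. Each of the following can be achieved in an extension $W''$ obtained by finitely many applications of Lemma~\ref{lem:stamp}.
\begin{enumerate}[(i)]
\item $I(f,W'')$ has length at most $10\varepsilon$.
\item A given pattern $u$ occurring in $\val(W)$ has positive mass for every invariant measure on $W''$.
\item $h_j(W'')\leq8H(\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $I(f,W)=[a,b]$ and $\eta=\delta\varepsilon/4$. If $A$ is sufficiently invariant, then $\tilde f=|A|^{-1}\sum_{g\in A}f\circ g$ takes values in $[a-\eta,b+\eta]$ on $V\times W$. Choose $q$ so that $\tilde f$ only depends on coordinates in $B_q$. Let $\lambda_0$ be an invariant measure on $W$, and put $\theta=\int f\,d(\nu\times\lambda_0)$. We first find an arbitrarily invariant $T$ and a point $w\in W$ with
\begin{equation}\label{eq:stamp}
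\Big|\sum_{g\in T}\big(\tilde f(gv,gw)-\theta\big)\Big|\leq\varepsilon|T|\qquad\text{for every }v\in V.
\end{equation}

By Theorem~\ref{thm:tiling}, partition $G$ into tiles $P$ of finitely many shapes such that $P^\circ=\{g:B_{q+r}g\subset P\}$ has at least $(1-\varepsilon/4)|P|$ elements. Let $T$ be the union of the tiles contained in a very invariant set, so that $T$ is very invariant too. For the tiles $P\subset T$, choose points $x^P$ independently with law $\lambda_0$. By (S2), some $w\in W$ agrees with $x^P$ on $(P^\circ)^q$ for each of them.

For fixed $v$, the variables $\sum_{g\in P^\circ}\tilde f(gv,gx^P)$ are independent and uniformly bounded. Their means are $\sum_{g\in P^\circ}\bar f(gv)$, where $\bar f(v)=\int\tilde f(v,x)\,d\lambda_0(x)$. By Hoeffding's inequality, their sum is within $\varepsilon|T|/4$ of its mean except with probability $2\exp(-c_0|T|)$, where $c_0>0$ does not depend on $T$. This event only involves a fixed number of digits of $v$ on $T^q$. As $V$ has zero entropy, there are $\exp(o(|T|))$ such patterns, so one choice of the points $x^P$ works for all $v$. By unique ergodicity, the average of $\bar f(gv)$ over $g\in T$ is within $\varepsilon/4$ of $\theta$, uniformly in $v$. The sites outside the sets $P^\circ$ contribute two further errors of at most $\varepsilon|T|/4$. This proves~\eqref{eq:stamp}.

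Form $W'$ with these $q$, $T$ and $w$. If $x$ carries $(c,O)$, then by~\eqref{eq:stamp} the average of $\tilde f(gv,gx)$ over $g\in O$ is within $2\varepsilon|T|/|O|\leq4\varepsilon$ of $\theta$. Let $\lambda$ be an invariant measure on $V\times W'$, and let $\kappa$ be the probability that $e$ lies in the set $O$ of some stamp. The site $e$ is a center with probability at least $\rho/|D|=\delta/|T|$, so $\kappa\geq\delta/2$. By invariance,
\begin{equation}\label{eq:mix}
\int f\,d\lambda=\int\tilde f\,d\lambda\ \in\ \kappa\,[\theta-4\varepsilon,\theta+4\varepsilon]+(1-\kappa)\,[a-\eta,b+\eta].
\end{equation}
If $b-a>10\varepsilon$, then one endpoint of $[a,b]$ is at distance more than $5\varepsilon$ from $\theta$. By~\eqref{eq:mix}, that endpoint moves inwards by at least $\delta\varepsilon/2-\eta=\delta\varepsilon/4$. Finitely many repetitions give (i).

(ii) By (S2) and compactness, $u$ occurs along a syndetic set in some point of $W$. So we can choose $\lambda_0$ with $\theta>0$ when $f$ is the indicator of $u$. Apply the construction above once, with $\varepsilon<\theta/4$. As $\tilde f\geq0$, we get $\int f\,d\lambda\geq\kappa(\theta-4\varepsilon)>0$.

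(iii) Suppose that $h_j(W)>8H(\varepsilon)$, and now put $\eta=\delta H(\varepsilon)/4$. We only count patterns of the first $j$ digits. Choose $A\ni e$ supporting at most $\exp((h_j(W)+\eta)|A|)$ patterns, and $q$ with $A\subset B_q$. Take any $w$, and take $T$ so large that $|T|\geq 2$ and $H(1/|T|)\leq\eta$.

Let $F$ run through a F\o lner sequence. Averaging over windows shows that, eventually, every point of $W'$ has at least $k=\lfloor\delta|F|/(2|T|)\rfloor$ stamps with $c\in F$ and $Tc\subset F$. The number of ways to choose $k$ such stamps is at most
\[\binom{|F|}{k}\exp(H(\varepsilon)|T|k)\leq\exp\big((\eta+\delta H(\varepsilon)/2)|F|\big).\]
Fix them. The pattern on $Ag$ is then determined for at least $k|T|/2$ sites $g\in F$. The sets $Ag\cap F$ with $g\in A^{-1}F$ cover each site of $F$ exactly $|A|$ times. By Shearer's inequality, at most $\exp\big((h_j(W)+\eta)(|A^{-1}F|-k|T|/2)\big)$ patterns on $F$ remain possible. Therefore
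\[h_j(W')\leq(1-\delta/4)(h_j(W)+\eta)+\eta+\delta H(\varepsilon)/2\leq h_j(W)-\delta H(\varepsilon).\]
Finitely many repetitions give (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We build a sequence of stages, each extending the previous one, together with a growing finite list of chains. The first stage is a single point with no digits in which all sites are open. The list starts with the trivial chain having $k=1$ and $g_1=e$. At every extension we lift all chains of the list. We do so over finite sets that increase to $G$ and contain the supports of all patterns considered so far. In particular, every stage has a point in which $e$ is open.

We carry out the following countably many tasks, each at a time when the digits it involves are present.
\begin{itemize}
\item For $m=1,2,\dots$ in order, add the $m$-th digit by Lemma~\ref{lem:digit} with $n=n_m$.
\item For all $f$, $j$ and rational $\varepsilon\in(0,\frac12)$, achieve (i) and (iii) of Lemma~\ref{lem:stats}.
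\item For each pattern $u$, if it occurs in the values of the current stage, achieve (ii) of Lemma~\ref{lem:stats}.
\item For each pair of patterns $u,u'$, if both occur in the values of the current stage, add to the list a chain whose first point shows $u$ and whose last point shows $u'$.
\end{itemize}
The last task is possible by (S2) and (S3). Move from a point showing $u$ to one in which $e$ is open, make a move of the second kind there, and move on to a point showing $u'$. The initial point and the points reached by moves of the second kind form a chain.

Let $Y$ be the set of $y\in\Sigma^G$ such that, for every stage $W$, the truncation of $y$ to the digits of $W$ belongs to $\val(W)$. It is closed and invariant, and it contains every limit of configurations $\val(x)$ with $x$ in later and later stages.

The tasks of type (iii) give $Y$ zero entropy. By amenability, the truncation of an invariant measure on $V\times Y$ lifts to an invariant measure on each $V\times W$. So the tasks of type (i) make $V\times Y$ uniquely ergodic, and those of type (ii) give the invariant measure of $Y$ full support. The invariant measure of $V\times Y$ is the product, which also has full support. This proves (a).

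A site where a digit of index $m'\geq m$ is non-zero is open in the stage where that digit was added. Hence it is open in the stage where the $m$-th digit was added, which proves (b).

Along the lifts of a chain, the value at each site is eventually constant. So the values converge to points $y^0,\dots,y^k\in Y$ whose symbols have finitely many non-zero digits. Applying (S1) at each stage and passing to the limit shows that $g_j$ is free in $y^j$. This proves (c).
\end{proof}

\section{Coding into a finite alphabet}\label{sec:coding}

Our examples will first be defined over an infinite alphabet in which most symbols are rare. In this section we replace them by subshifts without losing control of their entropy pairs.

Fix a point $z_\infty\in Z$. Let $Z'$ be either $Z$ or $Z\times\{0,1\}^G$. In both cases $Z'$ has UPE, by Theorem~\ref{thm:KL}(iii). Call a point of $Z'$ \textbf{regular} if its $Z$-coordinate is not in the orbit of $z_\infty$. Regular points are dense.

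\begin{lemma}\label{lem:code}
Let $A$ be a compact metrizable zero-dimensional space and let $A_1,A_2,\dots$ be finite subsets of $A$. There are $n_1,n_2,\dots\in\NN$ for which the following holds.

Let $Y$ be a $G$-TDS of zero entropy with a fully supported invariant measure. Let $\Psi\colon Y\times Z'\to X_0\subset Z\times(A^G)^k$ be a factor map that preserves the $Z$-coordinate. Suppose that $\{g:x_g\notin A_m\}$ is $n_m$-separated for every $m$ and for each of the $k$ configurations $x\in A^G$ in each point of $X_0$. Then there are a subshift $X$ and a factor map $\pi\colon X\to X_0$ with the following properties.
\begin{enumerate}[(i)]
\item For regular $z$, the point $\Psi(y,z)$ has a unique preimage $\Phi(y,z)\in X$. The map $\Phi$ is continuous on its domain and has dense image.
\item $\EP_1(X_0)=\{(\Psi(y,z),\Psi(y,z')):y\in Y,\ z,z'\in Z'\}$.
\item $(\Phi(y,z),\Phi(y,z'))\in\EP_1(X)$ for all $y\in Y$ and regular $z,z'$.
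\item If $z_0$ is regular, every point of $X$ is $\EP_1(X)$-related to $\Phi(y,z_0)$ for some $y\in Y$.
\end{enumerate}
If $Y$ is strictly ergodic and $Z'=Z$, then $X$ is strictly ergodic and has entropy $h$.
\end{lemma}

\begin{proof}
We treat $k=1$. In general each of the $k$ configurations is coded separately.

Choose successively finer clopen partitions $\cQ_m$ of $A$, with diameters tending to $0$, such that no cell of $\cQ_m$ contains two points of $A_m$. Call a site $g$ \emph{$m$-marked} in $x\in A^G$ if the cell of $\cQ_{m+1}$ containing $x_g$ misses $A_m$. If $g$ is not $m$-marked, that cell is determined by the cell of $\cQ_m$ containing $x_g$. So $x$ is determined by the $\cQ_1$-cells of its symbols together with, for each $m$, the $m$-marked sites and their $\cQ_{m+1}$-cells.

Choose pairwise disjoint non-empty clopen sets $C_m\subset Z\setminus\{z_\infty\}$ converging to $z_\infty$. Split $C_m$ into two non-empty clopen sets $C'_m$ and $C''_m$. By minimality there is $l_m$ such that $B_{l_m}z$ meets $C'_m$ for every $z\in Z$. Split $C''_m$ into non-empty clopen sets $C_{m,t,Q}$ indexed by $t\in B_{l_m}$ and $Q\in\cQ_{m+1}$. Choose $l'_m\geq l_m$ such that $B_{l'_m}z$ meets each of them for every $z\in Z$. Take any $n_m\geq4l'_m$.

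Fix an enumeration of $G$. For $(z,x)\in X_0$ define $c(z,x)\in\{0,1\}^G$ as follows. Let $g$ be an $m$-marked site, with cell $Q\in\cQ_{m+1}$. Let $t$ be the first element of $B_{l_m}$ with $tgz\in C'_m$, and let $t'$ be the first element of $B_{l'_m}$ with $t'gz\in C_{m,t,Q}$. Write $1$ at the sites $tg$ and $t'g$. Do this for all $m$ and all $m$-marked sites, and write $0$ elsewhere.

The map $c$ is equivariant, and its coordinate at a site $u$ is continuous wherever $uz\neq z_\infty$. Let $X$ be the closure of the set of triples $(z,x,c(z,x))$ with $(z,x)\in X_0$ and $z$ regular, and let $\pi$ forget the last coordinate. Then (i) holds.

Let $(z,x,c)\in X$. At the sites $u$ with $uz\in C_m$, the configuration $c$ agrees with $c(z,x)$. The $m$-marked sites are $n_m$-separated, so the $1$'s at these sites come in pairs at distance at most $2l'_m$, and different pairs are farther apart than that. Each pair, together with $z$, reveals $t$, $Q$ and $tg$, and hence $g$. Thus $z$, $c$ and the $\cQ_1$-cells of $x$ determine $x$, and $X$ is conjugate to a subshift.

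By Theorem~\ref{thm:KL}, $\EP_1(Y\times Z')$ consists of the pairs with the same $Y$-coordinate, and (ii) follows. The pairs in (ii) lift to $\EP_1(X)$, and over regular points the lifts are unique, which gives (iii). For (iv), write a point of $X$ as a limit of points $\Phi(y_i,z_i)$ with $y_i\to y$, and use (iii) and the closedness of $\EP_1(X)$.

If $Y$ is strictly ergodic and $Z'=Z$, then $X_0$ is a factor of the strictly ergodic system $Y\times Z$. The map $\pi$ is one-to-one over a set of full measure, so $X$ is uniquely ergodic and has the same entropy as $X_0$. This entropy lies between those of $Z$ and $Y\times Z$, which both equal $h$. A non-empty closed invariant subset of $X$ maps onto $X_0$, so it contains the dense image of $\Phi$. Hence $X$ is minimal.
\end{proof}

We record two consequences. By Lemma~\ref{lem:hom},
\begin{equation}\label{eq:lower}
\EP_\beta(X_0)\neq X_0^2\ \Longrightarrow\ \EP_\beta(X)\neq X^2 .
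\end{equation}
By (iii), for regular $z$ and $z_0$,
\begin{equation}\label{eq:overlap}
\Psi(y,z)=\Psi(y',z)\ \Longrightarrow\ (\Phi(y,z_0),\Phi(y',z_0))\in\EP_2(X).
\end{equation}

\section{Strictly ergodic subshifts in the successor classes}\label{sec:succ}

Every successor ordinal other than $1$ and $2$ equals $\gamma+1$ or $\gamma+2$, where $\gamma=2\xi$ and $\xi\geq1$. In this section we fix such a countable $\xi$, and we let $\ell_m$ and $K_m$ be as in~\eqref{eq:Km}.

Let $L_m\subset K_m^2$ be the compact set of adjacent pairs, and let $\overline\NN=\NN\cup\{\infty\}$. We work with the alphabet
\[\Omega=\{0,1\}\times\overline\NN^{\,2}\times\prod_{m\geq1}L_m.\]
Thus a symbol consists of a \textbf{bit}, a pair of \textbf{cutoffs} $(p^0,p^1)$, and for each $m$ a pair $(k^{m,0},k^{m,1})\in L_m$, its \textbf{$m$-th key}. The bit and the cutoffs only matter for the class $\gamma+2$.

Each factor of $\Omega$ is a continuous image of a Cantor set. Assigning disjoint infinite sets of digits to the factors, we obtain a continuous surjection $\tau\colon\Sigma\to\Omega$. We arrange that the $m$-th key is read from digits of index at least $m$ and equals $(0,0)$ when these vanish. We also arrange that the cutoffs are finite on each $\Sigma_m$. Put $\Omega_m=\tau(\Sigma_{m-1})$.

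Let $n_m\geq2m$ be large enough for the two applications of Lemma~\ref{lem:code} below, whose alphabets and finite sets depend only on $\xi$ and $\tau$. Apply Theorem~\ref{thm:free} with $V$ a fixed point, and then again with $V$ the system just obtained. Let $Y_1,Y_2\subset\Omega^G$ be the images of the two systems under $\tau$. They have the following properties.
\begin{enumerate}[(Y1)]
\item $Y_1\times Y_2$ is strictly ergodic with zero entropy.
\item In each point of $Y_i$, the sites with a symbol outside $\Omega_m$ are $n_m$-separated. Consequently, if $g$ is free, then all other sites of $B_{2m}g$ have $m$-th key $(0,0)$.
\item Any two non-empty open subsets of $Y_i$ are joined by a finite sequence of at least one change at a free site, through points in which each symbol has only finitely many keys different from $(0,0)$.
\end{enumerate}
For the second sentence of (Y2), put a symbol outside $\Omega_m$ at the free site.

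Split $Z$ into two non-empty clopen sets, and let $z(g)\in\{0,1\}$ indicate which of them contains $gz$. Given $z$ and $y\in Y_i$, the \textbf{displayed} $m$-th key at $g$ is the component $k^{m,z(g)}$ of $y_g$. The displayed cutoff is $p^{z(g)}$. Changing $z$ changes each displayed key to an adjacent element of $K_m$.

In both constructions below, $Z'=Z$, and $\Psi(y,z)$ depends only on $z$, the bits, the displayed keys and the displayed cutoffs. We fix a regular $z_0$ and define an equivalence relation by
\[y\approx y'\iff(\Phi(y,z_0),\Phi(y',z_0))\in\EP_\gamma(X).\]
By Lemma~\ref{lem:code}(iii), $y\approx y'$ implies $(\Phi(y,z),\Phi(y',z'))\in\EP_\gamma(X)$ for all regular $z,z'$.

\begin{claim}\label{cl:keys}
Changing the cutoffs and finitely many keys at a free site preserves the $\approx$-class.
\end{claim}

\begin{proof}
A change in one component of the cutoffs or of a key at $g$ is not displayed if $z(g)$ selects the other component. By~\eqref{eq:overlap}, such a change preserves the $\EP_2(X)$-class of $\Phi(\cdot,z_0)$. This settles the cutoffs. It also lets us replace an $m$-th key $(s,t)$ by $(s,s)$ or by $(t,t)$.

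Let $y^t$ be the point obtained by setting the $m$-th key at $g$ to $(t,t)$. The continuous map $t\mapsto\Phi(y^t,z_0)$ sends adjacent pairs of $K_m$ into $\EP_2(X)$. By Lemmas~\ref{lem:hom} and~\ref{lem:ord}, it sends all of $K_m^2$ into $\EP_\gamma(X)$.
\end{proof}

\subsection{Odd classes}

\begin{theorem}\label{thm:odd}
The CPE class $\gamma+1$ contains a strictly ergodic subshift of entropy $h$.
\end{theorem}

\begin{proof}
Let $A=\prod_mK_m$ and $Y=Y_1$. Put $\Psi(y,z)=(z,x)$, where $x_g$ is the sequence of displayed keys at $g$. Let $A_m$ be the finite set of sequences that a symbol of $\Omega_m$ can display. By (Y1) and (Y2), Lemma~\ref{lem:code} gives a strictly ergodic subshift $X$ of entropy $h$.

Here $\Psi$ ignores the bits. So (Y3) and Claim~\ref{cl:keys} show that $\approx$ is dense in $Y^2$. By Lemma~\ref{lem:code}(i), $\EP_\gamma(X)$ is dense in $X^2$, that is, $\EP_{\gamma+1}(X)=X^2$.

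By Lemma~\ref{lem:code}(ii), the displayed $m$-th key at $e$ is a height function on $X_0$. Since $e$ is free in some point of $Y$, there is a point of $X_0$ where these functions all vanish, and another where the $m$-th one equals $\ell_m$ for every $m$. As $\sup_m\ell_m=\omega^\xi$, Lemma~\ref{lem:height} shows that these two points are not related by $\EP_\gamma(X_0)$. By~\eqref{eq:lower}, $\EP_\gamma(X)\neq X^2$.
\end{proof}

\subsection{Even classes}

For the class $\gamma+2$ we take $Y=Y_1\times Y_2$. We will arrange that $\EP_\gamma$ can change either coordinate while the other stays fixed, but cannot change the two bits at one site. The bit of $Y_i$ will be changeable only when the nearby keys satisfy a condition $\cG_i$, and the conditions $\cG_1$ and $\cG_2$ will be far apart.

Writing $\ell=\ell_m$, define subsets of $K_m^2$ by
\begin{align*}
\cG_1^m&=\big(\{0\}\times[0,\ell]\big)\cup\big(\{\ell+\ell\}\times[\ell,\ell+\ell]\big),\\
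\cG_2^m&=\big([\ell,\ell+\ell]\times\{0\}\big)\cup\big([0,\ell]\times\{\ell+\ell\}\big).
\end{align*}
They are clopen, because $\ell$ is a successor. We need three properties, all of which are immediate.
\begin{enumerate}[(G1)]
\item $\cG_1^m$ projects onto the second coordinate and $\cG_2^m$ onto the first.
\item $(0,0)\in\cG_1^m$ and $(\ell_m,0)\in\cG_2^m$.
\item Given a point of $\cG_1^m$ and a point of $\cG_2^m$, there is a coordinate in which the larger entry is at least the smaller entry plus $\ell_m$.
\end{enumerate}

Let $y=(y^1,y^2)\in Y$ and $z\in Z$. Let $\kappa_i^m(g)$ be the maximum of the displayed $m$-th keys of $y^i$ over the ball $B_mg$. Define
\[j_i(g)=\min\Big(\{\text{the displayed cutoff of }y^i\text{ at }g\}\cup\{m:(\kappa_1^m(g),\kappa_2^m(g))\notin\cG_i^m\}\Big)\in\overline\NN .\]
Let $\Delta$ be the one-point compactification of $\NN\times\{0,1\}$, and let $A=\Delta\times\prod_mK_m$. Put $\Psi(y,z)=(z,x^1,x^2)$, where $x^i_g$ consists of the displayed keys of $y^i$ at $g$ and of the following element of $\Delta$. It is $(j_i(g),b)$ if $j_i(g)$ is finite, where $b$ is the bit of $y^i_g$, and it is $\infty$ otherwise. So the bit is hidden exactly when $j_i(g)=\infty$.

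The map $\Psi$ is continuous and equivariant. The symbols of $\Omega_m$ have finite cutoffs, so they only give rise to a finite set $A_m\subset A$. By (Y1) and (Y2), Lemma~\ref{lem:code} gives a strictly ergodic subshift $X$ of entropy $h$.

\begin{claim}\label{cl:upper}
$\EP_{\gamma+2}(X)=X^2$.
\end{claim}

\begin{proof}
Call a point of $Y_2$ \emph{anchored} if it has a free site whose $m$-th key is $(0,0)$ for all large $m$. Call a point of $Y_1$ anchored if it has a free site whose $m$-th key is $(\ell_m,\ell_m)$ for all large $m$. By (Y3), every non-empty open set contains a point with a free site. Changing only keys of large index at that site is a small perturbation, so anchored points are dense.

Let $y^2$ be anchored. Let $y^1$ and $\bar y^1$ agree off a free site $g$, and suppose that both have only finitely many keys different from $(0,0)$ at $g$. We show that $(y^1,y^2)\approx(\bar y^1,y^2)$, computing all displays with $z_0$.

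By (Y2), $\kappa_1^m(g)$ is the displayed $m$-th key at $g$ for every $m$. For large $m$, the ball $B_mg$ contains the anchoring site of $y^2$ and lies within distance $2m$ of it, so $\kappa_2^m(g)=0$. By (G2), the condition $(\kappa_1^m(g),\kappa_2^m(g))\in\cG_1^m$ holds for all large $m$. By (G1), we can make it hold for all $m$ by changing finitely many keys at $g$. Make these changes, and set both cutoffs at $g$ to $\infty$, so that $y^1$ and $\bar y^1$ now differ at most in the bit at $g$. By Claim~\ref{cl:keys}, the two $\approx$-classes have not changed. Now $j_1(g)=\infty$, so the two points have the same image under $\Psi(\cdot,z_0)$, and they are equivalent.

The same argument applies with the two coordinates exchanged. In that case the anchored point $y^1$ gives $\kappa_1^m(g)=\ell_m$ for large $m$, and we use $(\ell_m,0)\in\cG_2^m$.

By (Y3) and the continuity of $\Phi$, the closed relation $\EP_{\gamma+1}(X)$ therefore contains $(\Phi(y,z),\Phi(y',z'))$ whenever $y$ and $y'$ have a coordinate in common. As $Y$ is a product, the composition $\EP_{\gamma+1}(X)\circ\EP_{\gamma+1}(X)$ contains all pairs in the image of $\Phi$. This composition is closed, so it equals $X^2$.
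\end{proof}

\begin{claim}\label{cl:lower}
$\EP_{\gamma+1}(X)\neq X^2$.
\end{claim}

\begin{proof}
We work in $X_0$. Let $U_{i,b}$ be the open set of points in which $x^i_e$ shows the bit $b$. Let $C_i$ be the closed set of points in which $x^i_e$ hides the bit. For each $i$, the sets $U_{i,0}$, $U_{i,1}$ and $C_i$ partition $X_0$. We first prove, by induction on $\beta$, that
\begin{equation}\label{eq:cross}
(x,x')\in\EP_\beta(X_0)\cap(U_{i,0}\times U_{i,1})\ \Longrightarrow\ (x,x'')\in\EP_\beta(X_0)\text{ for some }x''\in C_i .
\end{equation}
For $\beta=1$ there is no such pair $(x,x')$, by Lemma~\ref{lem:code}(ii). Limit steps are trivial. For a topological closure, approximate $(x,x')$ by pairs in the open set $U_{i,0}\times U_{i,1}$ and use the compactness of $C_i$. For a transitive closure, join $x$ to $x'$ by finitely many steps and look at the first point outside $U_{i,0}$. Either it lies in $C_i$, or the induction hypothesis applies to the step that reaches it.

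The open sets $U=U_{1,0}\cap U_{2,0}$ and $U'=U_{1,1}\cap U_{2,1}$ are non-empty, as we see by taking points of $Y_1$ and $Y_2$ in which $e$ is free. Suppose that $\EP_\gamma(X_0)$ meets $U\times U'$. By~\eqref{eq:cross}, a point of $C_1$ is then related by $\EP_\gamma(X_0)$ to a point of $C_2$.

Each $\kappa_i^m(e)$ is a maximum of finitely many height functions on $X_0$, so it is a height function. On $C_i$ we have $(\kappa_1^m(e),\kappa_2^m(e))\in\cG_i^m$ for every $m$. By (G3) and Lemma~\ref{lem:height}, there is $\eta<\omega^\xi$ with $\ell_m\leq\eta$ for all $m$, which is false.

So $\EP_\gamma(X_0)$ misses the open set $U\times U'$, and so does its closure. The claim follows from~\eqref{eq:lower}.
\end{proof}

The two claims give the following.

\begin{theorem}\label{thm:even}
The CPE class $\gamma+2$ contains a strictly ergodic subshift of entropy $h$.
\end{theorem}

\section{Subshifts in the remaining classes}\label{sec:rest}

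\begin{proposition}\label{prop:two}
The CPE class $2$ contains a transitive subshift.
\end{proposition}

\begin{proof}
The first digits of a system given by Theorem~\ref{thm:free} form a minimal subshift $\Theta\subset\{0,1\}^G$ of zero entropy. Both symbols occur in it, since there are free sites. Let $X\subset\{0,1,2\}^G$ be the image of $\Theta\times\{0,1\}^G$ under the map $(\theta,u)\mapsto((1+\theta_g)u_g)_{g\in G}$. The product of a minimal system with a full shift is transitive, so $X$ is transitive.

By Theorem~\ref{thm:KL}, $\EP_1(X)$ consists of the pairs that arise from a common $\theta$. Thus every point is related to $0^G$, while no point with $x_e=1$ is related to a point with $x_e=2$.
\end{proof}

\begin{theorem}\label{thm:limit}
For every countable limit ordinal $\lambda$, the CPE class $\lambda$ contains a subshift.
\end{theorem}

\begin{proof}
Take $\xi=\lambda$ in~\eqref{eq:Km}, so that $2\xi=\lambda$. Let $K\subset\prod_mK_m$ be the compact set of sequences with at most one non-zero entry, that is, the union of the $K_m$ glued at $0$. Let $R$ be the union of their adjacency relations, which is closed. By Lemma~\ref{lem:ord}, $R_\lambda=K^2$. The projections onto the $K_m$ send $R$ to adjacent pairs, so Lemmas~\ref{lem:hom} and~\ref{lem:ord} give $R_\beta\neq K^2$ for $\beta<\lambda$. We embed $K$ in $\{0,1\}^\NN$.

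Let $A$ be the compact space of finite and infinite binary words, and let $A_m$ be the set of words of length less than $m$. Take $n_m$ from Lemma~\ref{lem:code}. Choose decreasing clopen neighborhoods $N_m$ of a point of $Z$ with trivial stabilizer, shrinking to that point, such that $gN_m\cap N_m=\emptyset$ for $g\in B_{n_m}\setminus\{e\}$. Let $n(z)\in\{0,1,\dots,\infty\}$ be the number of sets $N_m$ that contain $z$.

Let $Y=R$ with the trivial action, and let $Z'=Z\times\{0,1\}^G$. For $y=(t_0,t_1)\in Y$ and $(z,u)\in Z'$, put $\Psi(y,z,u)=(z,x)$, where $x_g$ consists of the first $n(gz)$ digits of $t_{u_g}$. The sites with $x_g\notin A_m$ are those with $gz\in N_m$, so they are $n_m$-separated. Let $X$ be the subshift given by Lemma~\ref{lem:code}, and fix a regular $z_0\in Z'$.

We first show that $\EP_\lambda(X)=X^2$. If $u$ is constant and equal to $i$, then $(t_0,t_1)$ and $(t_i,t_i)$ have the same image under $\Psi(\cdot,z,u)$. By~\eqref{eq:overlap}, the point $\Phi((t_0,t_1),z_0)$ is $\EP_2(X)$-related to $\Phi((t_i,t_i),z_0)$ for $i=0,1$. So the continuous map $t\mapsto\Phi((t,t),z_0)$ sends $R$ into $\EP_2(X)$, and by Lemma~\ref{lem:hom} it sends $K^2$ into $\EP_\lambda(X)$. Lemma~\ref{lem:code}(iv) now gives $\EP_\lambda(X)=X^2$.

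For the lower bound, say that $y$ \emph{represents} the points of $\Psi(\{y\}\times Z')$. By minimality of $Z$, the function $g\mapsto n(gz)$ is unbounded for every $z$. Hence two pairs $y$ and $y'$ that represent the same point have an element of $K$ in common. For even $\beta$, let $S_\beta$ be the set of pairs in $X_0^2$ having representatives $(t_0,t_1)$ and $(t'_0,t'_1)$ with $(t_0,t'_0)\in R_\beta$. This condition does not depend on the representatives, so $S_\beta$ is an equivalence relation, and $S_\beta\neq X_0^2$ for $\beta<\lambda$.

By Lemma~\ref{lem:code}(ii) we have $\EP_1(X_0)\subset S_2$, and by compactness $\overline{S_\beta}\subset S_{\beta+2}$. Induction gives $\EP_\beta(X_0)\subset S_\beta$ for all even $\beta$. By~\eqref{eq:lower}, $\EP_\beta(X)\neq X^2$ for every $\beta<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 3 is given by $Z$ for $\alpha=1$, and by Theorems~\ref{thm:odd} and~\ref{thm:even} for $\alpha\geq3$. Part 2 follows from part 3 and Propositions~\ref{prop:limit} and~\ref{prop:two}. Part 1 follows from part 2 and Theorem~\ref{thm:limit}.
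\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
By definition, the entropy rank of a system with topological CPE is the least $\xi$ with $\EP_{2\xi+1}(X)=X^2$. So a system in the class $2\xi+1$ has entropy rank $\xi$, and the first statement follows from Theorem~\ref{thm:main}.

The entropy rank is a $\Pi^1_1$-rank on the coanalytic set of self-maps of the Cantor set with topological CPE~\cite{DGR,Wes}. Hence it is bounded by a countable ordinal on every analytic subset \cite[Section 35.E]{Kec}. Infinite minimal subshifts are Cantor sets, so the rank is unbounded on the minimal maps with topological CPE. Therefore these maps do not form an analytic set.
\end{proof}

One case of the classification of minimal systems remains open, even for $G=\ZZ$.

\begin{question}\label{q:two}
Is there a minimal $G$-TDS in the CPE class $2$?
\end{question}

\begin{thebibliography}{GTW00}

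\bibitem[BGR21]{BGR}
S.~Barbieri and F.~Garc\'ia-Ramos.
A hierarchy of topological systems with completely positive entropy.
{\em J. Anal. Math.}, 143:639--680, 2021.

\bibitem[Bla92]{Bla92}
F.~Blanchard.
Fully positive topological entropy and topological mixing.
{\em Contemp. Math.}, 135:95--105, 1992.

\bibitem[Bla93]{Bla93}
F.~Blanchard.
A disjointness theorem involving topological entropy.
{\em Bull. Soc. Math. France}, 121:465--478, 1993.

\bibitem[DGR21]{DGR}
U.~B. Darji and F.~Garc\'ia-Ramos.
Local entropy theory and descriptive complexity.
arXiv:2107.09263.

\bibitem[DHZ19]{DHZ}
T.~Downarowicz, D.~Huczek, and G.~Zhang.
Tilings of amenable groups.
{\em J. Reine Angew. Math.}, 747:277--298, 2019.

\bibitem[FSZ22]{FSZ}
J.~Frisch, B.~Seward, and A.~Zucker.
Minimal subdynamics and minimal flows without characteristic measures.
arXiv:2203.04875.

\bibitem[FT17]{FT}
J.~Frisch and O.~Tamuz.
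Symbolic dynamics on amenable groups: the entropy of generic shifts.
{\em Ergodic Theory Dynam. Systems}, 37:1187--1210, 2017.

\bibitem[GTW00]{GTW}
E.~Glasner, J.-P. Thouvenot, and B.~Weiss.
Entropy theory without a past.
{\em Ergodic Theory Dynam. Systems}, 20:1355--1370, 2000.

\bibitem[GW94]{GW}
E.~Glasner and B.~Weiss.
Strictly ergodic, uniform positive entropy models.
{\em Bull. Soc. Math. France}, 122:399--412, 1994.

\bibitem[Kec95]{Kec}
A.~S. Kechris.
{\em Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Ker14]{Ker}
D.~Kerr.
Bernoulli actions of sofic groups have completely positive entropy.
{\em Israel J. Math.}, 202:461--474, 2014.

\bibitem[KL07]{KL07}
D.~Kerr and H.~Li.
Independence in topological and $C^*$-dynamics.
{\em Math. Ann.}, 338:869--926, 2007.

\bibitem[KL09]{KL09}
D.~Kerr and H.~Li.
Combinatorial independence in measurable dynamics.
{\em J. Funct. Anal.}, 256:1341--1386, 2009.

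\bibitem[KL16]{KL16}
D.~Kerr and H.~Li.
{\em Ergodic Theory: Independence and Dichotomies}.
Springer, 2016.

\bibitem[OW87]{OW}
D.~S. Ornstein and B.~Weiss.
Entropy and isomorphism theorems for actions of amenable groups.
{\em J. Anal. Math.}, 48:1--141, 1987.

\bibitem[Ros88]{Ros}
A.~Rosenthal.
Finite uniform generators for ergodic, finite entropy, free actions of amenable groups.
{\em Probab. Theory Related Fields}, 77:147--166, 1988.

\bibitem[Sal23]{Sal}
V.~Salo.
Entropy pair realization.
{\em Ergodic Theory Dynam. Systems}, 43:2471--2488, 2023.

\bibitem[SY09]{SY}
B.~Song and X.~Ye.
A minimal completely positive entropy non-uniformly positive entropy example.
{\em J. Difference Equ. Appl.}, 15:87--95, 2009.

\bibitem[Wes19]{Wes}
L.~Westrick.
Topological completely positive entropy is no simpler in $\ZZ^2$-SFTs.
arXiv:1904.11444.

\end{thebibliography}

\end{document}
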